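\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\Fr{\mathbb F}

\title{Optimal free limits of Thompson's group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $k\geq 2$ we construct $k$-element markings of Thompson's group $F$ which converge to the free group of rank $k$ and whose Cheeger constants converge to $2k-2$, the largest possible value. Thus $F$ is $k$-free-like with the optimal constant, and the regular representations of these markings converge strongly. We also show that the free metabelian group of rank $2$ is a limit of $F$, so that $F$ is not uniformly nonamenable, and that $F$ can converge to a free group with Cheeger constants tending to $0$.
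\end{abstract}

\maketitle

\section{Introduction}

The limit groups of Sela admit a topological description: Champetier and Guirardel \cite{CG} showed that they are exactly the limits of free groups in the space of marked groups. A \emph{marking} of length $k$ of a group $G$ is an ordered $k$-tuple $S$ which generates $G$. In Grigorchuk's space ${\mathcal G}_k$ of pairs $(G,S)$, two marked groups are close when they satisfy the same short relations \cite{G}. One can also look in the other direction, and ask how well the free group $\Fr_k$ can be approximated by markings of a fixed group which is far from free.

Thompson's group $F$ has no nonabelian free subgroup \cite{BS}. Nevertheless, Akhmedov, Stein and Taback \cite{AST} proved that $\Fr_k$ is a limit of markings of $F$ for every $k\geq3$. Brin \cite{B} settled the case $k=2$, and Lodha \cite{L} found a short proof which applies to many groups of homeomorphisms of the line. Other limits of $F$ are studied in \cite{AST,Z,IZ}, and limits of a general fixed group in \cite{BE}.

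These theorems describe the Cayley graph on balls of bounded radius. Its behavior on all finite sets at once is measured by the \emph{Cheeger constant}
$$h(S)=\inf_A \frac{|\partial A|}{|A|},$$
where $A$ ranges over the nonempty finite subsets of $G$, and $\partial A$ is the set of edges with exactly one end in $A$. For a marking of length $k$ this is at most $2k-2$, the value for a basis of $\Fr_k$. Olshanskii and Sapir \cite{OS} call a group \emph{$k$-free-like} if it has markings which converge to $\Fr_k$ and whose Cheeger constants stay away from $0$. Whether $F$ has this property was left open in \cite{AST}, since it requires $F$ to be nonamenable. Nonamenability has now been proved by OpenAI \cite{O}; see \cite{KL,J} for expositions. That theorem makes each $h(S)$ positive, but it does not say how $h(S)$ varies with $S$.

Our aim is to find both extremes of the Cheeger constant along free limits of $F$. In Section \ref{sec:free} we prove the main result, Theorem \ref{thm:main}: for all $k\geq 2$ and $m\geq1$ there is a marking of $F$ of length $k$ in whose Cayley graph every nonempty finite set $A$ spans at most
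$$\Big(1+\frac1m\Big)(|A|-1)$$
edges. Equivalently, the edges can be colored with $m+1$ colors so that every cycle contains all the colors. As $m\to\infty$ these markings converge to $\Fr_k$, and their Cheeger constants converge to $2k-2$ (Corollary \ref{cor:cheeger}). So $F$ is $k$-free-like for every $k\geq 2$, with the best possible constant. It also follows that the convergence is strong, meaning that operator norms in the regular representations converge, and in particular the spectral radii tend to Kesten's lower bound (Corollary \ref{cor:strong}). For comparison, the selflessness theorem of Bruce and Geffen \cite{BG} provides strongly convergent unitaries in $C^*_r(F)$, while Jiang and Wu \cite{JW} show that this algebra contains no exact copy of $C^*_r(\Fr_2)$. Our unitaries are generators of the group itself.

The main step, Proposition \ref{prop:wreath}, applies to iterated wreath products of an arbitrary nonamenable group. It is proved by placing sparse random group elements on the edges of a graph of large girth. The principle that randomness and wreath products can stand in for a missing free subgroup goes back to Gaboriau and Lyons \cite{GL} and Monod and Ozawa \cite{MO}, although we do not use their results. Cheeger constants of a fixed nonamenable group are studied in \cite{GGMT} as the number of generators grows; here that number is fixed. To pass from a subgroup of $F$ to the whole group we modify a given marking near one end of the line, as Brin and Lodha do.

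In Section \ref{sec:amenable} we turn to the other extreme. We show that the free metabelian group of rank $2$ is a limit of $F$, so that $F$ is not uniformly nonamenable in the sense of \cite{ABL}. We then produce, for each $k\geq2$, markings of $F$ which converge to $\Fr_k$ with Cheeger constants tending to $0$. Neither this section nor Proposition \ref{prop:wreath} depends on \cite{O}. We do not know whether every value between $0$ and $2k-2$ also occurs as a limit.

\section{Preliminaries}

This section collects the facts about $F$ and about labeled graphs that we need.

\subsection{Thompson's group $F$ on the line}

Groups act on the right, and $[f,g]=fgf^{-1}g^{-1}$. We realize $F$ as the group of increasing piecewise linear homeomorphisms of $\R$ with finitely many breakpoints, all dyadic, whose slopes are powers of $2$, and which agree with an integer translation near each end of the line. It is torsion-free and is generated by
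$$xa=x+1,\qquad xb=\begin{cases}x& x\leq0,\\ 2x&0\leq x\leq1,\\ x+1&x\geq1.\end{cases}$$
The support of an element is the set of points it moves, and $F_{[p,q]}$ is the subgroup of elements supported in $[p,q]$. Let $n\colon F\to\Z$ be the homomorphism such that $f$ agrees with $a^{n(f)}$ near $-\infty$. The following facts are standard; see \cite{CFP} for the model on $[0,1]$.
\begin{enumerate}
\item[(F1)] The commutator subgroup $F'$ consists of the elements of bounded support, $F/F'\cong\Z^2$, and every nontrivial normal subgroup of $F$ contains $F'$.
\item[(F2)] For integers $p<q$ we have $F_{[p,q]}\cong F$. For integers $p<p'<q<q'$, the groups $F_{[p,q]}$ and $F_{[p',q']}$ generate $F_{[p,q']}$.
\item[(F3)] If $G\leq F_{[0,1]}$, then $\langle G,a\rangle\cong G\wr\Z$.
\end{enumerate}
The second part of (F2) holds because the group generated is transitive on the dyadic points of $(p,q')$ and contains the stabilizer in $F_{[p,q']}$ of a dyadic point of $(p',q)$.

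We write elements of $G\wr\Z$ as pairs $(f,n)$, where $f\colon\Z\to G$ is finitely supported, with product
$$(f,n)(f',n')=\big(j\mapsto f(j)f'(j+n),\ n+n'\big).$$
Put $W_0(G)=G$ and $W_{d+1}(G)=W_d(G)\wr\Z$. By (F2) and (F3), every $W_d(F)$ embeds in $F$.

\begin{theorem}[\cite{O}]\label{thm:nonamenable}
Thompson's group $F$ is not amenable.
\end{theorem}

We use nonamenability through Reiter's criterion. If $\Gamma$ is nonamenable, there are a finite set $\Sigma=\Sigma^{-1}\subset\Gamma\setminus\{1\}$ and $\kappa>0$ such that every finitely supported probability measure $\mu$ on $\Gamma$ satisfies
\begin{equation}\label{eq:reiter}
\sum_{s\in\Sigma}\sum_{g\in\Gamma}|\mu(g)-\mu(gs)|\geq\kappa.
\end{equation}

\subsection{Girth and Cheeger constants}

Fix $k\geq2$ and a basis $y_1,\dots,y_k$ of $\Fr_k$. Let $T=(t_1,\dots,t_k)$ be a tuple in some group; trivial and repeated entries are allowed. A word $w\in\Fr_k$ is a \emph{relation} of $T$ if $w(T)=1$, and the \emph{girth} of $T$ is the least length of a nontrivial relation. Markings $S_m$ converge to $S$ in ${\mathcal G}_k$ if, for each $w$ and all large $m$, the word $w$ is a relation of $S_m$ exactly when it is a relation of $S$. Thus they converge to $\Fr_k$ if and only if their girths tend to infinity.

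A \emph{$k$-graph} is a nonempty directed graph, possibly with loops and multiple edges, whose edges are labeled by $y_1,\dots,y_k$ so that each vertex has at most one incoming and at most one outgoing edge with each label. Paths may cross edges in either direction, and each path spells a word. A path is \emph{reduced} if it never backtracks, that is, if its word is reduced. A \emph{cycle} is a reduced closed path of positive length with no repeated vertex apart from its ends, and the girth of a graph is the least length of a cycle. Every reduced closed path of positive length has a subpath which is a cycle.

The Cayley graph of $T$ is the $k$-graph with vertex set $\langle T\rangle$ and a $y_i$-edge from each $g$ to $gt_i$. Its Cheeger constant $h(T)$ vanishes if and only if $\langle T\rangle$ is amenable. If $e(A)$ is the number of edges with both ends in $A$, then
$$|\partial A|=2k|A|-2e(A).$$
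A connected set has $e(A)\geq|A|-1$, and so $h(T)\leq 2k-2$, with equality for a free basis.

Define the \emph{defect} of a finite $k$-graph $X$ to be
$$\delta(X)=k-\frac{|E(X)|}{|V(X)|}\geq0.$$
We say that $T$ \emph{carries} $X$ if every closed path in $X$ spells a relation of $T$.

\begin{lemma}\label{lem:carry}
We have $h(T)=2\inf\delta(X)$, where $X$ ranges over the finite $k$-graphs carried by $T$.
\end{lemma}

\begin{proof}
The subgraph $X$ spanned by a finite set $A$ is carried by $T$, and $2\delta(X)=|\partial A|/|A|$. Conversely, suppose $T$ carries $X$. Then there is a label-preserving map from $X$ to the Cayley graph. Let $f(g)$ be the number of vertices sent to $g$, and let $A_j=\{g: f(g)\geq j\}$ for $j\geq1$. At most $\min\{f(g),f(gt_i)\}$ edges are sent to the $y_i$-edge starting at $g$. Therefore
$$|E(X)|\leq\sum_j e(A_j)\leq\Big(k-\frac{h(T)}2\Big)\sum_j|A_j|=\Big(k-\frac{h(T)}2\Big)|V(X)|.\qedhere$$
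\end{proof}

The \emph{product} $X\times Y$ of two $k$-graphs has vertex set $V(X)\times V(Y)$, and one $y_i$-edge for each pair consisting of a $y_i$-edge of $X$ and a $y_i$-edge of $Y$. It has label-preserving projections to $X$ and $Y$, so it is carried by any tuple which carries one of the factors.

\begin{lemma}\label{lem:product}
Let $X$ and $Y$ be finite $k$-graphs.
\begin{enumerate}
\item $\delta(X\times Y)\leq\delta(X)+\delta(Y)$.
\item There is a finite set of words such that a tuple carries $X$ if and only if all these words are relations of the tuple.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi_i$ and $\upsilon_i$ be the proportions of vertices of $X$ and of $Y$ with an outgoing $y_i$-edge. Then (1) is the sum over $i$ of the inequalities $1-\xi_i\upsilon_i\leq(1-\xi_i)+(1-\upsilon_i)$. For (2), take the words spelled by generators of the fundamental groups of the components of $X$.
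\end{proof}

\section{Optimal free limits of Thompson's group $F$}
\label{sec:free}

In this section we construct markings of $F$ whose Cayley graphs are nearly forests on every finite set. We first find such tuples in iterated wreath products, hence in $F$, and then convert them into generating tuples.

A \emph{$G$-voltage} on a $k$-graph $D$ is a function $c\colon E(D)\to G$. The voltage $c(\gamma)$ of a path $\gamma$ is the ordered product of the voltages of its edges, inverted when an edge is crossed backwards. We call $c$ \emph{balanced} if every closed path has voltage $1$. In that case there is a function $\psi\colon V(D)\to G$ with $\psi(v)=\psi(u)c(\gamma)$ for every path $\gamma$ from $u$ to $v$. We say that a $k$-tuple $T$ \emph{simulates} $(D,c)$ if every path in $D$ which spells a relation of $T$ is closed and has voltage $1$.

\begin{lemma}\label{lem:simulate}
Suppose that $D$ is finite and $T$ simulates $(D,c)$.
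\begin{enumerate}
\item If $T$ carries $X$, then the pullback of $c$ to $X\times D$ is balanced.
\item If $R\,\delta(D)<1$, then every relation of $T$ of length at most $R$ is spelled by a closed path in $D$ of voltage $1$. If in addition $D$ has girth greater than $R$, then so does $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
A closed path in $X\times D$ spells a relation of $T$, so its projection to $D$ has voltage $1$. This proves (1). Each letter $y_i^{\pm1}$ acts on $V(D)$ as a partial injection which is undefined at no more than $\delta(D)|V(D)|$ vertices. A composition of at most $R$ of these is therefore defined at some vertex. So every word of length at most $R$ is spelled by a path in $D$, and (2) follows.
\end{proof}

The next proposition supplies graphs on which every voltage can be simulated. It is the familiar passage from a cyclic cover to a wreath product, as in the Magnus embedding, applied repeatedly.

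\begin{proposition}\label{prop:tower}
For every integer $R\geq0$ and every $\epsilon>0$ there are an integer $d$ and a finite $k$-graph $D$, with girth greater than $R$ and $\delta(D)<\epsilon$, which have the following property. For every group $G$ and every $G$-voltage $c$ on $D$, some $k$-tuple in $W_d(G)$ simulates $(D,c)$.
\end{proposition}

\begin{proof}
We use induction on $R$. For $R=0$, let $D$ have one vertex and $k$ loops, let $d=0$, and take the tuple of voltages of the loops.

Suppose $D$ and $d$ work for $R$. Assign distinct powers of two $\tau(e)\geq1$ to the edges $e$ of $D$, and let $N$ be larger than all of them. Let $D'$ have vertex set $V(D)\times\{0,\dots,N-1\}$. For each edge $e$ from $u$ to $v$, give $D'$ an edge $(e,j)$ with the same label from $(u,j)$ to $(v,j+\tau(e))$, whenever both of these are vertices. Then
$$\delta(D')=\delta(D)+\frac{1}{N|V(D)|}\sum_e\tau(e),$$
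which is less than $\epsilon$ for large $N$.

A cycle in $D'$ projects to a reduced closed path in $D$ along which the signed sum of $\tau$ is zero. A signed sum of distinct powers of two is not zero, so this projection is not a cycle, and hence it contains a strictly shorter cycle. Thus $D'$ has girth greater than $R+1$.

Given a $G$-voltage $c'$ on $D'$, define a $(G\wr\Z)$-voltage on $D$ by $c(e)=(f_e,\tau(e))$, where $f_e(j)=c'(e,j)$ if $(e,j)$ is an edge and $f_e(j)=1$ otherwise. If $\gamma'$ is a path in $D'$ from $(u,j)$ to $(v,j')$, then its projection has voltage $(f,j'-j)$ for some $f$ with $f(j)=c'(\gamma')$. So if the projection is closed with voltage $1$, the same is true of $\gamma'$. Consequently a tuple in $W_d(G\wr\Z)=W_{d+1}(G)$ which simulates $(D,c)$ also simulates $(D',c')$.
\end{proof}

We now come to the key estimate. It says that a graph with substantially more edges than vertices is detected by some voltage, provided the voltages come from a nonamenable group. It is essential that $r$ and $\Sigma$ do not depend on the size of $Y$.

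\begin{proposition}\label{prop:random}
Let $\Gamma$ be a nonamenable group and $L\geq1$ an integer. There are an integer $r$ and a finite set $\Sigma\subset\Gamma$ with the following property. Let $D$ be a finite $k$-graph of girth greater than $2r$, and let $Y\to D$ be a label-preserving map from a finite $k$-graph with
\begin{equation}\label{eq:dense}
|E(Y)|\geq\Big(1+\frac1L\Big)|V(Y)|.
\end{equation}
Then there is a voltage $c\colon E(D)\to\Sigma\cup\{1\}$ whose pullback to $Y$ is not balanced.
\end{proposition}

\begin{proof}
Take $\Sigma$ and $\kappa$ as in \eqref{eq:reiter}. Choose $r\geq L$ so large that, with
$$q=r^{-3/2},\qquad \eta=\sqrt{2L}\,r^{-1/4}+|\Sigma|^2r^{-1/2},$$
we have $q|\Sigma|\leq1$ and $2|\Sigma|\eta<\kappa$.

We first arrange that $Y$ branches regularly. Replace $Y$ by a nonempty subgraph satisfying \eqref{eq:dense} with as few vertices as possible. Reduced paths in $Y$ map to reduced paths in $D$, so $Y$ has girth greater than $2r$. As $Y$ contains a cycle, it has more than $2r$ vertices. Deleting a vertex of degree at most $1$ would preserve \eqref{eq:dense}, so every degree is at least $2$. Deleting $L$ consecutive vertices of degree $2$ on a reduced path removes at most $L+1$ edges, and would also preserve \eqref{eq:dense}. So among any $L$ consecutive vertices of a reduced path, at least one has degree at least $3$.

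Let $\gamma$ be the following random reduced path of length $r$ in $Y$. Its first edge, together with a direction of travel, is chosen uniformly. Each later edge is chosen uniformly among those which do not backtrack. A given reduced path with vertices $x_0,\dots,x_r$ occurs with probability
$$\frac1{2|E(Y)|}\prod_{j=1}^{r-1}\frac1{\deg x_j-1}.$$
In particular, $\gamma$ and its reverse have the same distribution. Let $\pi(x)$ be the probability that $x_0=x$.

Fix a vertex $x$. For a reduced path $P$ starting at $x$, of length between $1$ and $r$, let $\omega(P)$ be the probability that $\gamma$ begins with $P$, given $x_0=x$. The values of $\omega$ on the paths of length $j$ add up to $1$, and by the branching property each is at most $2^{-\lfloor(j-1)/L\rfloor}$. Hence
\begin{equation}\label{eq:weights}
\sum_P\omega(P)=r,\qquad\sum_P\omega(P)^2\leq\sum_{j\geq1}2^{-\lfloor(j-1)/L\rfloor}=2L.
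\end{equation}
Since $D$ has girth greater than $2r$, these paths form a tree which maps injectively to $D$. So the last edges of distinct paths $P$ have distinct images in $D$.

Now choose $c$ at random, independently of $\gamma$. Independently for each edge of $D$, let its voltage equal each $s\in\Sigma$ with probability $q$, and equal $1$ otherwise. This distribution is invariant under inversion. We also write $c$ for the pullback to $Y$. For a given $c$ and $s\in\Sigma$, define
\begin{align*}
\nu_x(s)&=\mathbb P_\gamma\big(c(\gamma)=s\mid x_0=x\big),\\
Z_x(s)&=\mathbb E_\gamma\big(\text{number of steps of $\gamma$ with voltage }s\mid x_0=x\big).
\end{align*}
Then $Z_x(s)$ is the sum of $\omega(P)$ over those $P$ whose last step has voltage $s$. These events are independent and have probability $q$. By \eqref{eq:weights}, $Z_x(s)$ has mean $rq$ and variance at most $2Lq$, so
$$\mathbb E_c|Z_x(s)-rq|\leq\sqrt{2Lq}.$$

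Let $K$ be the number of steps of $\gamma$ with nontrivial voltage. If $K\leq1$, the indicator of $c(\gamma)=s$ equals the number of steps with voltage $s$. If $K\geq2$, the two differ by at most $K\leq K(K-1)$. For each fixed $\gamma$, the variable $K$ is binomial with parameters $r$ and $q|\Sigma|$. Therefore $\mathbb E_c|\nu_x(s)-Z_x(s)|\leq(rq|\Sigma|)^2$, and
$$\mathbb E_c|\nu_x(s)-rq|\leq\sqrt{2Lq}+(rq|\Sigma|)^2=\eta\,rq.$$
Averaging over $x$ and summing over $s$, we find one voltage $c$ for which
\begin{equation}\label{eq:close}
\sum_{s\in\Sigma}\sum_x\pi(x)\,|\nu_x(s)-rq|\leq|\Sigma|\,\eta\,rq.
\end{equation}

Suppose this $c$ is balanced on $Y$, and choose $\psi\colon V(Y)\to\Gamma$ with $\psi(x_r)=\psi(x_0)c(\gamma)$ for all $\gamma$. Let $\mu$ be the distribution of $\psi(x_0)$, and put
$$J(g,s)=\mathbb P_\gamma\big(\psi(x_0)=g,\ c(\gamma)=s\big)=\sum_{x:\ \psi(x)=g}\pi(x)\nu_x(s).$$
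By \eqref{eq:close},
$$\sum_{s\in\Sigma}\sum_{g\in\Gamma}|J(g,s)-rq\,\mu(g)|\leq|\Sigma|\,\eta\,rq.$$
Reversing $\gamma$ shows that $J(g,s)=J(gs,s^{-1})$, so
$$rq\,|\mu(g)-\mu(gs)|\leq|J(g,s)-rq\,\mu(g)|+|J(gs,s^{-1})-rq\,\mu(gs)|.$$
The map $(g,s)\mapsto(gs,s^{-1})$ permutes $\Gamma\times\Sigma$. Summing, we obtain
$$\sum_{s\in\Sigma}\sum_{g\in\Gamma}|\mu(g)-\mu(gs)|\leq2|\Sigma|\eta<\kappa,$$
which contradicts \eqref{eq:reiter}.
\end{proof}

The voltage just found depends on $Y$. However, there are only finitely many candidates, and a direct power of $\Gamma$ can accommodate all of them at once.

\begin{proposition}\label{prop:wreath}
Let $\Gamma$ be a nonamenable group, $R\geq1$ an integer and $\epsilon>0$. For some $d$ there is a $k$-tuple $T$ in $W_d(\Gamma)$ with girth greater than $R$ and $h(T)\geq2k-2-\epsilon$.
\end{proposition}

\begin{proof}
Choose an integer $L\geq4/\epsilon$, and take $r$ and $\Sigma$ from Proposition \ref{prop:random}. By Proposition \ref{prop:tower}, choose $D$ and $d$ so that $D$ has girth greater than $\max\{2r,R\}$ and $\delta(D)<\min\{1/L,1/R\}$. Let ${\mathcal C}$ be the finite set of all functions $E(D)\to\Sigma\cup\{1\}$. Define a voltage on $D$ with values in $G=\Gamma^{\mathcal C}$ by
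$$C(e)=(c(e))_{c\in{\mathcal C}}.$$
Some tuple $T$ in $W_d(G)$ simulates $(D,C)$. Since $G$ embeds in $\Gamma\wr\Z$, we may regard $T$ as a tuple in $W_{d+1}(\Gamma)$. Its girth exceeds $R$ by Lemma \ref{lem:simulate}(2).

Let $X$ be a finite $k$-graph carried by $T$, and put $Y=X\times D$. By Lemma \ref{lem:simulate}(1), the pullback of $C$ to $Y$ is balanced, and hence so is the pullback of every $c\in{\mathcal C}$. By Proposition \ref{prop:random}, $Y$ cannot satisfy \eqref{eq:dense}; that is, $\delta(Y)>k-1-1/L$. Lemma \ref{lem:product}(1) gives
$$\delta(X)>k-1-\frac2L\geq k-1-\frac\epsilon2,$$
and we conclude by Lemma \ref{lem:carry}.
\end{proof}

It remains to obtain tuples which generate $F$. The following lemma is a variant of the generation arguments in \cite{B} and \cite{L}. For $u\in F'$ write $u^{[M]}=a^Mua^{-M}$; this is a copy of $u$ moved $M$ units to the left.

\begin{lemma}\label{lem:generate}
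Let $S=(s_1,\dots,s_k)$ be a marking of $F$, let $n_i=n(s_i)$, and assume $n_1>0$. Let $u_1=1$ and $u_2,\dots,u_k\in F'$, and put
$$U=(u_1a^{n_1},\dots,u_ka^{n_k}),\qquad S^M=(u_1^{[M]}s_1,\dots,u_k^{[M]}s_k).$$
\begin{enumerate}
\item If $w$ is a relation of $U$, then $w(S^M)=w(S)$ for all large $M$.
\item $S^M$ generates $F$ for all large $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w\in\Fr_k$, write $w(U)=u_wa^{n(w(S))}$, where $u_w\in F'$. For fixed $f\in F$ and $u\in F'$ and all large $M$, we have
$$fu^{[M]}f^{-1}=\big(a^{n(f)}ua^{-n(f)}\big)^{[M]}.$$
Induction on the length of $w$ now gives $w(S^M)=u_w^{[M]}\,w(S)$ for all large $M$. If $w(U)=1$ then $u_w=1$, which proves (1).

For (2), let $H_0=\{w(S):w(U)=1\}$, a normal subgroup of $F$. We claim that $H_0\neq1$. Choose an integer $p$ such that $s_1$ agrees with $a^{n_1}$ on $(-\infty,p]$. The element $f=a^{-p}ba^p$ has support $(p,\infty)$. Choose $w$ with $w(S)=f$. As $n(f)=0$, the element $w(U)$ has bounded support, and so it commutes with its conjugate by $a^{jn_1}$ for some $j\geq1$. Hence $v=[w,\,y_1^jwy_1^{-j}]$ is a relation of $U$. On the other hand, $s_1^jfs_1^{-j}$ has support $(p-jn_1,\infty)$. It moves $p$, so it does not preserve the support of $f$ and cannot commute with $f$. Thus $v(S)\neq1$, proving the claim.

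By (F1), $H_0$ contains the finitely generated group $F_{[p-2n_1,p]}$. By (1), this group lies in $H=\langle S^M\rangle$ for all large $M$. Since $u_1=1$, we have $s_1\in H$. Conjugating by powers of $s_1$ and using (F2), we see that $H$ contains $F_{[p',p]}$ for every integer $p'<p$. For large $M$ each $u_i^{[M]}$ lies in such a group. So $H$ contains every $s_i$, and $H=F$.
\end{proof}

Part (3) of the next proposition will be used only in Section \ref{sec:amenable}.

\begin{proposition}\label{prop:insert}
Let $S=(s_1,\dots,s_k)$ be a marking of $F$ with $n(s_1)>0$, and let $T$ be any $k$-tuple in $F$. For every integer $R\geq1$ and every $\epsilon>0$ there is a marking $S'$ of $F$ of length $k$ such that
\begin{enumerate}
\item $h(S')\geq h(T)-\epsilon$;
\item every relation of $S'$ of length at most $R$ is a relation of $T$;
\item if $\langle T\rangle$ is amenable, then $h(S')\leq h(S)+\epsilon$.
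\end{enumerate}
\end{proposition}

\begin{proof}
By (F2) we may assume that $T=(t_1,\dots,t_k)$ lies in $F_{[0,1]}$. Put $n_i=n(s_i)$. Let $D$ be the $k$-graph with vertices $0,\dots,N-1$ and a $y_i$-edge from $j$ to $j+n_i$ whenever both are vertices. Then $\delta(D)\leq\sum_i|n_i|/N$, and we choose $N$ so that $\delta(D)<\min\{\epsilon/2,1/R\}$. Let $c$ assign the voltage $t_i$ to every $y_i$-edge, so that a path spelling $w$ has voltage $w(T)$.

For $j\in\Z$ let $g_j=t_1^{\lfloor j/n_1\rfloor}$, and define
$$u_i=\prod_{j=0}^{N-1}a^{-j}\big(g_j\,t_i\,g_{j+n_i}^{-1}\big)a^j\in F'.$$
The $j$-th factor is supported in $[j,j+1]$. Since $g_{j+n_1}=g_jt_1$, we have $u_1=1$. Form $U$ and $S^M$ as in Lemma \ref{lem:generate}. We take $S'=S^M$, with $M$ so large that $S^M$ generates $F$ and each $s_i$ agrees with $a^{n_i}$ on $[-M,N-M]$.

The element $\phi_j=g_j^{-1}a^{j-M}$ maps $[0,1]$ onto $[j-M,j+1-M]$. For a $y_i$-edge of $D$ starting at $j$ and for $x\in[0,1]$, the definitions give
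$$(x\phi_j)\,u_i^{[M]}s_i=(xt_i)\phi_{j+n_i}.$$
So if a path in $D$ from $j$ to $j'$ spells $w$, then $(x\phi_j)\,w(S')=(x\,w(T))\phi_{j'}$ for all $x\in[0,1]$. If $w(S')=1$, this forces $j=j'$ and $w(T)=1$. Thus $S'$ simulates $(D,c)$.

Statement (2) now follows from Lemma \ref{lem:simulate}(2). If $S'$ carries $X$, then Lemma \ref{lem:simulate}(1) says that $T$ carries $X\times D$, and so $h(T)\leq2\delta(X)+2\delta(D)$. Taking the infimum over $X$ proves (1).

Finally, suppose $\langle T\rangle$ is amenable. The tuple $U$ lies in $\langle T,a\rangle\cong\langle T\rangle\wr\Z$, which is amenable. So $U$ carries a finite $k$-graph $Y$ with $2\delta(Y)<\epsilon/2$. Also $S$ carries a finite $k$-graph $X$ with $2\delta(X)<h(S)+\epsilon/2$. Both $S$ and $U$ carry $X\times Y$. By Lemmas \ref{lem:product}(2) and \ref{lem:generate}(1), so does $S^M$ once $M$ is large enough. Then $h(S')\leq2\delta(X\times Y)\leq h(S)+\epsilon$.
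\end{proof}

\begin{theorem}\label{thm:main}
For all integers $k\geq2$ and $m\geq1$ there is a marking $S_{k,m}$ of Thompson's group $F$, of length $k$, whose Cayley graph has the following properties.
\begin{enumerate}
\item Every nonempty finite set $A$ of vertices satisfies
$$e(A)\leq\Big(1+\frac1m\Big)(|A|-1).$$
\item The edges can be colored with $m+1$ colors so that every cycle contains an edge of each color.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $R=2m+1$ and $\epsilon=1/(2m)$. By Theorem \ref{thm:nonamenable}, Proposition \ref{prop:wreath} applies to $\Gamma=F$. Since $W_d(F)$ embeds in $F$, we obtain a $k$-tuple $T$ in $F$ with girth greater than $R$ and $h(T)\geq2k-2-\epsilon$. Apply Proposition \ref{prop:insert} to $T$ and $S=(a,b,1,\dots,1)$. The resulting marking $S_{k,m}$ has girth greater than $R$ and Cheeger constant at least $2k-2-1/m$.

If $|A|\leq2m+1$, then $A$ spans a forest and $e(A)\leq|A|-1$. If $|A|\geq2m+2$, then the bound on the Cheeger constant gives
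$$e(A)\leq\Big(1+\frac1{2m}\Big)|A|\leq\Big(1+\frac1m\Big)(|A|-1).$$
This proves (1).

For (2) we use the theorem of Nash-Williams \cite{NW}: the edges of a finite multigraph can be partitioned into $\ell$ forests if and only if every nonempty set $A$ of vertices spans at most $\ell(|A|-1)$ edges. Take a finite subgraph of the Cayley graph and replace each edge by $m$ parallel copies. By (1), the result can be partitioned into $m+1$ forests. The copies of an edge lie in distinct forests, so exactly one forest contains none of them. Color the edge by the index of that forest. For each $j$, the edges not colored $j$ then form a forest, so every cycle contains color $j$. Since every finite subgraph has such a coloring, the whole graph has one by compactness.
\end{proof}

Property (2) in turn implies (1), by counting the edges in the $m+1$ forests. The term $1/m$ cannot be removed, as $F$ is not free.

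\begin{corollary}\label{cor:cheeger}
For every $k\geq2$, the sequence $(F,S_{k,m})$ converges to $\Fr_k$ in ${\mathcal G}_k$ as $m\to\infty$, and
$$2k-2-\frac2m\leq h(S_{k,m})\leq2k-2.$$
In particular, $F$ is $k$-free-like.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}(2), the girth is at least $m+1$. The lower bound on $h$ follows from Theorem \ref{thm:main}(1).
\end{proof}

Olshanskii and Sapir measure the boundary of $A$ by the number of vertices of $A$ with a neighbor outside $A$. Our markings are optimal in that convention too. If $A^\circ$ is the set of remaining vertices of $A$, then
$$2k|A^\circ|\leq e(A)+e(A^\circ)\leq\Big(1+\frac1m\Big)(|A|+|A^\circ|).$$
So the boundary vertices make up a proportion at least $1-\frac{m+1}{(2k-1)m-1}$ of $A$. This tends to $\frac{2k-2}{2k-1}$, the value for $\Fr_k$.

For $z=\sum_wz_ww$ in the group algebra $\mathbb C[\Fr_k]$, let $\rho_m(z)$ be the operator on $\ell^2(F)$ given by
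$$(\rho_m(z)f)(g)=\sum_wz_w\,f\big(g\,w(S_{k,m})\big),$$
and let $\rho(z)$ be the corresponding operator on $\ell^2(\Fr_k)$.

\begin{corollary}\label{cor:strong}
For every $z\in\mathbb C[\Fr_k]$,
$$\|\rho_m(z)\|\leq\|\rho(z)\|+\frac1{m+1}\sum_w|z_w|\,|w|,\qquad \lim_{m\to\infty}\|\rho_m(z)\|=\|\rho(z)\|.$$
In particular, the spectral radius of the simple random walk on $(F,S_{k,m})$ tends to $\sqrt{2k-1}/k$.
\end{corollary}

\begin{proof}
Fix a coloring as in Theorem \ref{thm:main}(2). For a color $j$, define $B_j$ like $\rho_m(z)$, but keep the term indexed by $w$ only when the reduced path from $g$ spelling $w$ avoids color $j$. Deleting the edges of color $j$ leaves a forest. Each of its components is isomorphic, as a $k$-graph, to a subtree of the Cayley graph of $\Fr_k$, and $B_j$ is the direct sum of the compressions of $\rho(z)$ to these subtrees. Hence $\|B_j\|\leq\|\rho(z)\|$. Moreover,
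$$\rho_m(z)-\frac1{m+1}\sum_jB_j=\sum_wz_w\,\Phi_w\,\rho_m(w),$$
where $\Phi_w$ is multiplication by the function whose value at $g$ is the proportion of the colors that occur on the reduced path from $g$ spelling $w$. As $\|\Phi_w\|\leq|w|/(m+1)$, the inequality follows.

Let $f$ be a finitely supported function on $\Fr_k$. For large $m$, the map $\Fr_k\to F$ is injective on the supports of $f$ and $\rho(z)f$. Pushing $f$ forward shows that $\|\rho_m(z)\|\,\|f\|\geq\|\rho(z)f\|$, and so $\liminf\|\rho_m(z)\|\geq\|\rho(z)\|$. For the last statement take $z=\frac1{2k}\sum_i(y_i+y_i^{-1})$. Kesten \cite{K} showed that $\|\rho(z)\|=\sqrt{2k-1}/k$, and that no marking of length $k$ has smaller spectral radius.
\end{proof}

The \emph{Tarski number} of a nonamenable group is the least number of pieces in a paradoxical decomposition. It is at least $4$, with equality exactly for groups containing $\Fr_2$; see \cite{EGS}, where the following use of Hall's theorem can also be found.

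\begin{corollary}
The Tarski number of $F$ is $5$ or $6$.
\end{corollary}

\begin{proof}
It is not $4$, by \cite{BS}. Write $S_{4,1}=(s_1,\dots,s_4)$, and put $P=\{1,s_1,s_2\}$ and $Q=\{1,s_3,s_4\}$. For finite $A,B\subset F$, the set $AP\cup BQ$ spans at least $2|A|+2|B|$ edges. Theorem \ref{thm:main}(1) gives $|AP\cup BQ|\geq|A|+|B|$. By Hall's theorem there are injections $\phi,\phi'\colon F\to F$ with disjoint images such that $\phi(g)\in gP$ and $\phi'(g)\in gQ$ for all $g$. These define a paradoxical decomposition with six pieces.
\end{proof}

\section{Amenable limits of $F$ and small Cheeger constants}
\label{sec:amenable}

The markings in Theorem \ref{thm:main} had to be chosen with care, because convergence to a free group gives no lower bound on the Cheeger constant. To show this, we begin with an explicit sequence of markings of $F$ whose limit is amenable.

\begin{theorem}\label{thm:metabelian}
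Let $\alpha=ba^2$ and $\beta_m=a\alpha^m$. Then $(F,(\alpha,\beta_m))$ converges in ${\mathcal G}_2$ to the free metabelian group $\Fr_2/\Fr_2''$.
\end{theorem}

\begin{proof}
The pair generates $F$, since $a=\beta_m\alpha^{-m}$ and $b=\alpha a^{-2}$. Its image in $F/F'\cong\Z^2$ is therefore a basis, and no word outside $\Fr_2'$ is a relation.

The commutator $[\alpha,\beta_m]=[\alpha,a]=[b,a]$ does not depend on $m$. It has infinite order and is supported in $I=(-1,1)$. The group $\Fr_2'$ is the fundamental group of the square grid, and it is freely generated by the elements
$$z_{ij}=y_2^jy_1^i\,[y_1,y_2]\,y_1^{-i}y_2^{-j},\qquad i,j\in\Z.$$
The element $z_{ij}(\alpha,\beta_m)$ is a conjugate of $[b,a]$ supported in $I\alpha^{-i}\beta_m^{-j}$.

Fix $R\geq1$. The map $\alpha$ moves each point to the right by at least $2$ and at most $3$. So the intervals $I\alpha^{-i}$ with $|i|\leq R$ are pairwise disjoint and lie in $I'=(-3R-1,3R+1)$. The map $\beta_m$ moves each point to the right by at least $2m+1$, so for $m\geq3R+1$ the intervals $I'\beta_m^{-j}$ are pairwise disjoint. For such $m$, the elements $z_{ij}(\alpha,\beta_m)$ with $|i|,|j|\leq R$ have pairwise disjoint supports, and they form a basis of a free abelian group.

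Any $w\in\Fr_2'$ is a word in the $z_{ij}$ with $|i|,|j|\leq R$, for some $R$. For $m\geq 3R+1$ it is a relation of $(\alpha,\beta_m)$ exactly when every $z_{ij}$ has exponent sum zero in $w$, that is, when $w\in\Fr_2''$.
\end{proof}

A finitely generated group is \emph{uniformly nonamenable} if its Cheeger constants, over all finite generating sets, are bounded away from $0$ \cite{ABL}. The definition in \cite{ABL} counts boundary vertices, and there are at most $|\partial A|$ of those.

\begin{corollary}\label{cor:nonuniform}
We have $h(\alpha,\beta_m)\to0$. In particular, $F$ is not uniformly nonamenable.
\end{corollary}

\begin{proof}
Let $\epsilon>0$. The free metabelian group is amenable, so its standard marking carries a finite $2$-graph $X$ with $2\delta(X)<\epsilon$. By Theorem \ref{thm:metabelian} and Lemma \ref{lem:product}(2), the pair $(\alpha,\beta_m)$ carries $X$ for all large $m$. Now apply Lemma \ref{lem:carry}.
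\end{proof}

Finally, we combine these markings with the construction of Section \ref{sec:free}, using solvable tuples in place of nonamenable ones.

\begin{theorem}\label{thm:small}
For every $k\geq2$ there is a sequence of markings of $F$ which converges to $\Fr_k$ in ${\mathcal G}_k$ and whose Cheeger constants tend to $0$.
\end{theorem}

\begin{proof}
Fix an integer $R\geq1$. By Corollary \ref{cor:nonuniform}, choose $m$ with $h(\alpha,\beta_m)<1/R$, and let $S=(\alpha,\beta_m,1,\dots,1)$ have length $k$. Trivial generators add only loops to the Cayley graph, so $h(S)<1/R$. Also $n(\alpha)=2>0$.

Apply Proposition \ref{prop:tower} with $\epsilon=1/R$ and $G$ the trivial group. By Lemma \ref{lem:simulate}(2), this gives a $k$-tuple $T$ of girth greater than $R$ in the solvable group $W_d(1)$, which embeds in $F$. Proposition \ref{prop:insert}, with $\epsilon=1/R$, then yields a marking $S'$ of $F$ of length $k$ with girth greater than $R$ and $h(S')<2/R$. Letting $R\to\infty$ completes the proof.
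\end{proof}

Thus, for every $k\geq2$, the limits of Cheeger constants along sequences of markings of $F$ converging to $\Fr_k$ have minimum $0$ and maximum $2k-2$.

\end{document}
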